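# Classification of generalized Lax matrices and their r-matrix structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaudin Lax matrices, for any simple Lie algebra, to which one adds a rational term depending arbitrarily on finitely many moments. With sufficiently many sites, the spectral invariants commute if and only if the graph of this term is coisotropic in a loop algebra. One formula then gives the $r$-matrix, and another gives its dynamical Yang–Baxter equation. For regular orbits we count the independent integrals exactly. When the leading coefficients are regular, which is automatic for $sl_2$, we find the general local solution of the coisotropy equations. The complete $sl_2$ systems are linearized by hyperelliptic integrals. Finally, every algebraic symplectic map sharing the Lax matrix of the constrained WKI flow is shown to be a point symmetry. This disproves, for algebraic maps, a conjecture of Qiao.

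## 1. Introduction

Nonlinearization of Lax pairs [2] produces finite dimensional integrable systems. Many of them have a Lax matrix
$$L(\lambda)=L_0(\lambda)+\Phi(\lambda),\qquad L_0(\lambda)=\sum_{j=1}^N\frac{S_j}{\lambda-\lambda_j},\tag{1.1}$$
where the rational function $\Phi$ depends on moments such as $\sum_j\lambda_j^kS_j$.

Babelon and Viallet [3] showed that involutivity of the eigenvalues is equivalent to the existence of an $r$-matrix. Their theorem does not say which $\Phi$ have this property. Families of $2\times2$ examples were found in [4, 5, 6]. Zeng and Hietarinta [7] computed further dynamical $r$-matrices and pointed to the lack of a general theory. Stäckel transforms [9] produce new examples from old ones.

The closest work is that of Qiao [1]. He fixed a $2\times2$ ansatz with six unknown functions of five prescribed combinations of moments. Assuming that the brackets of the entries close linearly, he obtained ten cases and a common $r$-matrix. He also conjectured that each continuous flow shares its Lax matrix with a symplectic map.

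Here we ask which $\Phi$ give integrable systems when the Lie algebra, the poles and the dependence on the moments are all arbitrary, and no closure is assumed. We combine the usual splitting of a loop algebra [10] with coisotropic submanifolds [11].

Section 2 introduces the Lax matrix. The results follow in this order.

- Section 3 gives a necessary and sufficient condition for involutivity, the $r$-matrix, its Yang–Baxter equation and the number of integrals.
- Section 4 solves the condition, and section 5 gives reductions and a new family.
- Section 6 linearizes the $sl_2$ flows, and section 7 treats the conjecture.

We first fix the notation. All functions are holomorphic. The complex simple Lie algebra $\mathfrak g$ has rank $l$, invariant form $(\cdot,\cdot)$, Casimir tensor $\Omega$ and basic invariants $f_1,\dots,f_l$, with $f_1(u)=(u,u)$. The phase space $\mathcal P=\mathcal O_1\times\dots\times\mathcal O_N$ is a product of nonzero adjoint orbits, with bracket
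$$\{F,G\}=\sum_j(S_j,[\nabla_jF,\nabla_jG]).$$
The $\lambda_j$ are distinct, $\Lambda=\mathrm{diag}(\lambda_j)$ and $K(\lambda)=\prod_j(\lambda-\lambda_j)$. The *spectral invariants* are the functions $f_a(L(\lambda))$, and $Q=(L,L)$. The setting of [1] is
$$\mathfrak g=sl_2,\quad (u,v)=\tfrac12\operatorname{tr}uv,\quad S_j=\begin{pmatrix}p_jq_j&-q_j^2\\p_j^2&-p_jq_j\end{pmatrix},\quad\{q_j,p_j\}=1.\tag{1.2}$$
In that setting we write $L=\begin{pmatrix}A&B\\C&-A\end{pmatrix}$ and $J=p\cdot q$.

## 2. A Lax matrix depending on moments

Let $Z\subset\mathbb P^1$ be a finite set containing $\infty$ and no $\lambda_j$. Put $t_z=\lambda-z$ and $t_\infty=1/\lambda$. Let $R$ be the ring of rational functions with poles only in $Z$, and let $R_d$ consist of those with poles of order at most $d$. Set
$$\mathfrak L=\bigoplus_{z\in Z}\mathfrak g((t_z)),\qquad\langle X,Y\rangle=-\sum_{z\in Z}\operatorname{Res}_z(X,Y)\,d\lambda .$$
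We identify a rational function with its expansions at $Z$. Partial fractions give $\mathfrak L=\mathfrak L_+\oplus\mathfrak L_-$. Here $\mathfrak L_-=\mathfrak g\otimes R$, and $\mathfrak L_+$ consists of the power series whose component at $\infty$ has no constant term. Both are isotropic subalgebras, and $\mathfrak L_+$ is the dual of $\mathfrak L_-$.

Fix $d$ and a basis $e_a$ of $E=\mathfrak g\otimes R_d$. The *moments* of $L\in\mathfrak L$ are $m_a=\langle L,e_a\rangle$. For (1.1) with $\Phi\in\mathfrak L_-$, the residue theorem gives
$$m_a=\sum_j(S_j,e_a(\lambda_j)).$$
Let $\Phi:U\to E$ be **any** holomorphic function of $m$ on a connected open set $U\subset E^*$. We consider (1.1) on $\mathcal P_U=m^{-1}(U)$. The ansatz of [1] lies in the case $Z=\{0,\infty\}$, $d=2$.

Define the graph
$$\Gamma=\{X+\Phi(m(X)):\ X\in\mathfrak L_+,\ m(X)\in U\}\subset\mathfrak L .$$
For $\xi\in\mathfrak L_+$ put $D\xi=\sum_a\langle\partial_a\Phi,\xi\rangle e_a$, where $\partial_a=\partial/\partial m_a$. The tangent and conormal spaces at $L\in\Gamma$ are
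$$T_L=\Big\{X+\sum_a\langle X,e_a\rangle\partial_a\Phi:\ X\in\mathfrak L_+\Big\},\qquad W_L=\{\xi-D\xi:\ \xi\in\mathfrak L_+\}.$$
Each is the annihilator of the other, and each is complementary to $\mathfrak L_-$.

**Condition (C).** *The graph $\Gamma$ is coisotropic: $\langle L,[Y,Y']\rangle=0$ for all $L\in\Gamma$ and $Y,Y'\in W_L$.*

For $L=X+\Phi$, this asks for the vanishing of
$$\Theta(\xi,\eta)=\langle\Phi,[\xi,\eta]\rangle-\langle X+\Phi,[D\xi,\eta]+[\xi,D\eta]\rangle+\langle X,[D\xi,D\eta]\rangle .\tag{2.1}$$
The form $\Theta$ depends on $X$ only through its pairing with $\mathfrak g\otimes R_{2d}$. It is zero when $\xi$ or $\eta$ vanishes to high order on $Z$. Thus (C) is a finite system of first order equations for $\Phi$. It involves neither $N$, nor the $\lambda_j$, nor the orbits.

For $\mu\notin Z\cup\{\lambda_j\}$ and $v\in\mathfrak g$, let $k_{\mu,v}(\zeta)=v/(\mu-\zeta)\in\mathfrak L_+$. Then $\langle V,k_{\mu,v}\rangle=-(V(\mu),v)$ for $V\in\mathfrak L_-$. No nonzero $V$ annihilates all the $k_{\mu,v}$, so
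$$\text{the }k_{\mu,v}\text{ span }\mathfrak L_+\text{ modulo terms of any prescribed order.}\tag{2.2}$$
Put
$$Y_{\mu,v}=k_{\mu,v}-Dk_{\mu,v}=k_{\mu,v}+\sum_a(\partial_a\Phi(\mu),v)\,e_a\in W_L .$$

**Lemma 2.1.** *For every $\Phi$ and all $\lambda\ne\mu$,*
$$\{(L(\lambda),u),(L(\mu),v)\}=\Theta(k_{\lambda,u},k_{\mu,v})+(u,[Y_{\mu,v}(\lambda),L(\lambda)])-(v,[Y_{\lambda,u}(\mu),L(\mu)]).\tag{2.3}$$

**Proof.** By the chain rule, $\nabla_j(L(\mu),v)=Y_{\mu,v}(\lambda_j)$. The left side is therefore the sum of the residues of $(L,[Y_{\lambda,u},Y_{\mu,v}])\,d\zeta$ at the $\lambda_j$. The other poles lie in $Z$, at $\lambda$ and at $\mu$. The negatives of their residues are the three terms on the right. ∎

**Lemma 2.2.** *Let $N\ge k(\dim\mathfrak g+1)$. There is a dense Zariski open set $\mathcal P^\circ\subset\mathcal P$ with the following property. For every effective divisor $\Delta$ of degree less than $k$ avoiding the $\lambda_j$, the map*
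$$\mathcal P\to(\mathfrak g\otimes H^0(\Delta))^*,\qquad S\mapsto\Big(V\mapsto\sum_j(S_j,V(\lambda_j))\Big),$$
*is a submersion on $\mathcal P^\circ$. In particular its image is dense.*

**Proof.** An element $V$ annihilates the image of the differential exactly when $[V(\lambda_j),S_j]=0$ for all $j$. After clearing denominators, $V$ lies in the space $\mathcal V_0$ of $\mathfrak g$-valued polynomials of degree less than $k$. Let $\mathcal P^\circ$ be the Zariski open set on which these equations have no nonzero solution in $\mathcal V_0$. We must show that it is not empty.

Choose $S_1,S_2,\dots$ in turn, and put $\mathcal V_j=\{V\in\mathcal V_{j-1}:[V(\lambda_j),S_j]=0\}$. A nonzero orbit spans $\mathfrak g$. So we can arrange $\mathcal V_j\ne\mathcal V_{j-1}$ whenever some element of $\mathcal V_{j-1}$ is nonzero at $\lambda_j$. A nonzero element of $\mathcal V_N$ would have at most $k-1$ zeros. The dimension would then have dropped at least $N-k+1>\dim\mathcal V_0$ times, which is impossible.

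The image is dense because the map is algebraic. ∎

## 3. The r-matrix structure and integrable Hamiltonian systems

Put $N_0=(2d|Z|+3)(\dim\mathfrak g+1)$.

**Theorem 3.1.** *For $N\ge N_0$ the following are equivalent.*

1. *$\{Q(\lambda),Q(\mu)\}=0$ on $\mathcal P_U$ for all $\lambda,\mu$.*
2. *All spectral invariants commute.*
3. *There is an $r$-matrix, that is, a tensor satisfying*
$$\{L_1(\lambda),L_2(\mu)\}=[r_{12}(\lambda,\mu),L_1(\lambda)]-[r_{21}(\mu,\lambda),L_2(\mu)].$$
4. *The following tensor is an $r$-matrix:*
$$r_{12}(\lambda,\mu)=\frac{\Omega}{\mu-\lambda}+\sum_ae_a(\lambda)\otimes\frac{\partial\Phi(\mu)}{\partial m_a}.\tag{3.1}$$
5. *Condition (C) holds.*

*Condition (C) implies the other four statements for every $N$.*

**Proof.** Pairing the second factor of (3.1) with $v$ gives $Y_{\mu,v}(\lambda)$. Hence 5 implies 4, by (2.3). Clearly 4 implies 3, and 2 implies 1. Statement 3 implies 2 because $\nabla f_a(L)$ commutes with $L$.

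Assume 1. Taking $u=L(\lambda)$ and $v=L(\mu)$ in (2.3) gives
$$0=\{Q(\lambda),Q(\mu)\}=4\,\Theta(k_{\lambda,L(\lambda)},k_{\mu,L(\mu)}).$$
Apply Lemma 2.2 with $\Delta=2dZ+\lambda+\mu$. The moments entering $\Theta$, together with $L_0(\lambda)$ and $L_0(\mu)$, jointly take a dense set of values. Over $U$ the same is true with $L$ in place of $L_0$. By continuity, $\Theta(k_{\lambda,u},k_{\mu,v})=0$ at every point of $\Gamma$, for all $u,v,\lambda,\mu$. Now (2.2) gives (C). ∎

In particular, for $N\geq N_0$ the closure assumption of [1] is a consequence of involutivity.

The next theorem shows that the Jacobi identity always holds in the form proposed by Sklyanin [8] and checked on examples in [7]. Attach the parameters $\lambda,\mu,\zeta$ to the tensor factors $1,2,3$.

**Theorem 3.2.** *Under (C), the matrix (3.1) satisfies*
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]+\{L_2,r_{13}\}-\{L_3,r_{12}\}=[\mathsf X_{123},L_2]-[\mathsf X_{132},L_3],$$
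*where $\mathsf X_{123}=\sum_{a,b}e_a(\lambda)\otimes e_b(\mu)\otimes\partial_a\partial_b\Phi(\zeta)$.*

**Proof.** Regard $Y=Y_{\mu,v}$ and $Y'=Y_{\zeta,w}$ as functions of $L\in\mathfrak L$ through the moments. Let $\partial$ and $\partial'$ be the derivatives along $[Y,L]$ and $[Y',L]$. Since the Hessian of $\Phi$ is symmetric, the gradient of $\langle L,[Y,Y']\rangle$ is
$$[Y,Y']+\partial'Y-\partial Y'.$$
By (C) this gradient lies in $W_L$. It is rational, and $W_L\cap\mathfrak L_-=0$, so it is determined by its polar parts at $\mu$ and $\zeta$. Therefore
$$[Y,Y']-Y_{\mu,[v,Y'(\mu)]}-Y_{\zeta,[Y(\zeta),w]}=\partial Y'-\partial'Y .$$
The left side is the sum of the three commutators in the theorem, paired with $v$ and $w$.

The residue computation of Lemma 2.1 gives
$$\partial m_b=\langle L,[e_b,Y]\rangle=-\{(L(\mu),v),m_b\}+(v,[e_b(\mu),L(\mu)]).$$
Hence $\partial Y'$ is $-\{L_2,r_{13}\}+[\mathsf X_{123},L_2]$, paired with $v$ and $w$. Exchanging 2 and 3 gives $\partial'Y$. ∎

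Liouville integrability also needs enough independent integrals. For Lax matrices with the standard linear bracket this is a classical question (see [13]). Assume (C). Let $\mathfrak h$ be the centralizer of $L$ in $\mathfrak L$, write $W=W_L$, and put
$$W^\omega=\{Y\in\mathfrak L:[Y,L]\in T_L\},\qquad\delta(L)=\tfrac12\dim W^\omega/(W+\mathfrak h).$$
Here $W^\omega$ is the orthogonal of $W$ for the form $\langle L,[\cdot,\cdot]\rangle$, so it contains $W+\mathfrak h$. The number $\delta(L)$ depends only on $\Phi$ and the expansions of $L$ at $Z$.

**Theorem 3.3.** *Assume (C), and let the orbits $\mathcal O_j$ be regular. Consider a point where $L(\lambda)$ is regular for all $\lambda\notin Z\cup\{\lambda_j\}$. There the differentials of the spectral invariants span a space of dimension*
$$\tfrac12\dim\mathcal P-\delta(L).$$
*For $N\ge N_0$, almost every point of $\mathcal P_U$ is of this kind.*

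**Proof.** We use two results of Kostant [12]. At a regular element, the $\nabla f_a$ form a basis of the centralizer. The nonregular elements have codimension 3.

The matrix $\hat L=KL$ is regular everywhere on the affine curve $\mathbb P^1\setminus Z$. Put $h_a=\nabla f_a(\hat L)$. Since $\operatorname{ad}\hat L$ has constant rank, its kernel on $\mathfrak L_-$ is $\mathfrak h_-=\bigoplus_aRh_a$. Its image is $\{V\in\mathfrak L_-:(V,h_a)=0\text{ for all }a\}$. The $h_a$ also span $\mathfrak h$ over the Laurent series.

Let $\mathcal I\subset T_S\mathcal P$ be spanned by the Hamiltonian vectors of the invariants. It is isotropic. For $V\in\mathfrak L_-$ put $\pi V=([V(\lambda_j),S_j])_j$. The variation $\dot L$ along $\tau\in T_S\mathcal P$ is the unique element of $T_L$ that differs from $\sum_j\tau_j/(\lambda-\lambda_j)$ by an element of $\mathfrak L_-$.

If $\tau\in\mathcal I^\perp$, then $(K\dot L,h_a)=0$ for all $a$. Hence $\dot L=[V,L]$ for some $V\in\mathfrak L_-\cap W^\omega$, and $\tau=\pi V$. Conversely, for any such $V$ the variation along $\pi V$ is $[V,L]$. So $\pi V\in\mathcal I^\perp$, and $\pi V=0$ exactly when $V\in\mathfrak h_-$. Since $\mathfrak L=\mathfrak L_-\oplus W$, we obtain
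$$\mathcal I^\perp\cong(\mathfrak L_-\cap W^\omega)/\mathfrak h_-\cong W^\omega/(W+\mathfrak h_-).$$

Up to a nonzero factor, the Hamiltonian vector of $f_a(L(\mu))$ is $\pi V$, where
$$V(\zeta)=Y_{\mu,h_a(\mu)}(\zeta)-\frac{h_a(\zeta)}{\mu-\zeta}\in\mathfrak L_- .$$
Indeed, $h_a(\lambda_j)$ commutes with $S_j$. Modulo $W$, this $V$ equals $-h_a/(\mu-\zeta)$. The space $W$ contains all terms of high order, so (2.2) shows that $\mathcal I$ corresponds to $(W+\mathfrak h)/(W+\mathfrak h_-)$. Thus
$$\dim\mathcal P-2\dim\mathcal I=\dim\mathcal I^\perp/\mathcal I=2\delta(L).$$

For $N\ge N_0$, Lemma 2.2 makes $S\mapsto L(\lambda)$ a submersion on $\mathcal P^\circ\cap\mathcal P_U$ for every $\lambda$. The pairs $(S,\lambda)$ with $L(\lambda)$ nonregular therefore have codimension 3. Their projection to $\mathcal P$ has measure zero. ∎

## 4. The general solution of Condition (C)

Let $n_z$ be the largest pole order of $L\,d\lambda$ at $z$ for $L\in\Gamma$, a zero counting as a pole of negative order. Put $n=\sum_zn_z$, and write
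$$L\,d\lambda=t_z^{-n_z}\,\Xi_z(t_z)\,dt_z .$$
Let $\mathcal A\subset\mathfrak L$ be the space of all $L$ for which every $\Xi_z$ is a power series. Call $\Phi$ *of regular type* if every $\Xi_z(0)$ is regular at a generic point of $\Gamma$. **For $sl_2$ every $\Phi$ is of regular type**, because all nonzero elements are regular.

The graph $\Gamma$ is invariant under adding terms of high order. The words "generic", "near" and "submanifold" refer to the finite dimensional quotient by such terms. Note that $\mathfrak L_+$ is the space $\mathcal A$ with $n_\infty=1$ and all other $n_z=0$. Comparing dimensions gives
$$\operatorname{codim}_{\mathcal A}\Gamma=(n-1)\dim\mathfrak g.\tag{4.1}$$

Near each regular element $\Xi_z(0)$, choose Darboux coordinates $x^i,y^i,f_a$ on $\mathfrak g$, with $\{x^i,y^j\}=\delta_{ij}$. For a function $\varphi$ on $\mathfrak g$, let $\varphi_{z,k}$ be the coefficient of $t_z^k$ in $\varphi(\Xi_z)$. The coefficients of the Darboux coordinates are local coordinates on $\mathcal A$, since the change of variables is triangular in $k$. Set
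$$x=(x^i_{z,k}),\qquad y=(y^i_{z,n_z-1-k}),\qquad0\le k<n_z .$$
When all $n_z\ge0$, each of these has $\nu=\frac12n(\dim\mathfrak g-l)$ components. Let $c$ denote a sufficiently large finite collection of the coefficients $(f_a)_{z,k}$.

**Theorem 4.1.**

*1) Let $\Phi$ be of regular type and satisfy (C). Then all $n_z\ge0$. Near a generic point, after replacing some pairs $(x_i,y_i)$ by $(y_i,-x_i)$, the graph $\Gamma\subset\mathcal A$ is given by*
$$G_1(c)=\dots=G_s(c)=0,\qquad y=\frac{\partial F}{\partial x}(x,c,\theta).\tag{4.2}$$
*Here $\theta$ is a free parameter in an open subset of $\mathbb C^\delta$, the $dG_i$ are independent, and $F_{x\theta}$ has rank $\delta$. Moreover $\delta(L)=\delta$, and*
$$\delta=\dim\mathfrak g+s-\tfrac12n(\dim\mathfrak g+l).\tag{4.3}$$

*2) Conversely, take $n_z\ge0$ with $n\ge1$, and arbitrary functions $G_i,F$ satisfying these rank conditions and (4.3). Near any point where the tangent space of (4.2) meets $\mathfrak L_-$ only in $0$, equations (4.2) determine $\Phi$ as a function of finitely many moments. This $\Phi$ satisfies (C).*

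*3) Every choice of such $n_z$ and of $s\ge0$ with $0\le\delta\le\nu$ occurs.*

**Proof.** The differential of $\varphi_{z,k}$ on $\mathcal A$ is represented by
$$\nabla\varphi_{z,k}=-t_z^{\,n_z-1-k}(\nabla\varphi)(\Xi_z).$$
Use this formula for all $k\in\mathbb Z$. As $\varphi$ runs over the coordinates, these elements form a topological basis of $\mathfrak L$. Those with $k<0$ span the annihilator of $\mathcal A$, which lies in $W$. Those with $\varphi=f_a$ span $\mathfrak h$. Taking a residue gives
$$\langle L,[\nabla\varphi_{z,k},\nabla\psi_{z,k'}]\rangle=-\{\varphi,\psi\}_{z,\,k+k'+1-n_z}.\tag{4.4}$$
So the only nonzero pairings are between $\nabla x^i_{z,k}$ and $\nabla y^i_{z,n_z-1-k}$.

1) If $n_z<0$, then $\nabla x^i_{z,-1}$ and $\nabla y^i_{z,n_z}$ both lie in $W$ and have nonzero pairing. This contradicts (C).

Next, $W$ is orthogonal to the basis elements with $k<0$. Hence it has no component along $\nabla x^i_{z,k}$ or $\nabla y^i_{z,k}$ with $k\ge n_z$. These coordinates are therefore free on $\Gamma$. Thus $\Gamma$ is locally the preimage of a submanifold $\Gamma'$ of the $(x,y,c)$-space. By (4.4), such a preimage is coisotropic exactly when $\Gamma'$ is coisotropic for the canonical bracket in $(x,y)$, with $c$ central.

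Near a generic point, the projection of $\Gamma'$ to the $c$-space has constant rank. Its image is a submanifold $G_1=\dots=G_s=0$. Its fibres are coisotropic in $\mathbb C^{2\nu}$, say of dimension $\nu+\delta$. By (4.1), $s+\nu-\delta=(n-1)\dim\mathfrak g$, which is (4.3).

Modulo $\mathfrak h$ and the elements with $k<0$, the space $W$ is the conormal space of the fibre. This is an isotropic subspace of $\mathbb C^{2\nu}$ of dimension $\nu-\delta$. Hence $\delta(L)=\delta$.

The tangent space of a fibre contains a Lagrangian subspace. After exchanging some pairs, that subspace is a graph over the $x$-space. After renumbering, the fibres are then given by
$$y_i=H_i(x,y'',c),\qquad i\le\nu-\delta,$$
where $''$ denotes the last $\delta$ components. The brackets $\{y_i-H_i,y_j-H_j\}$ vanish on the fibre and do not involve $y_1,\dots,y_{\nu-\delta}$. So they vanish identically. By Jacobi's theorem on involutive first order systems, the equations
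$$F_{x_i}=H_i(x,F_{x''},c),\qquad i\le\nu-\delta,$$
have a local solution equal to $\theta\cdot x''$ at the initial values of $x_1,\dots,x_{\nu-\delta}$. This solution gives (4.2).

2) For fixed $c$, the submanifold (4.2) of the $(x,y)$-space is a union of Lagrangian submanifolds, so it is coisotropic. By (4.3), the codimension in $\mathcal A$ is (4.1). The transversality assumption now makes the projection to $\mathfrak L_+$ a local isomorphism modulo terms of high order. Hence (4.2) is the graph of a function of finitely many moments.

3) Choose $L^0\in\mathcal A$ with regular leading terms, whose components at one point of $Z$ are linearly independent over $\mathbb C(\lambda)$. Then $V\mapsto(L^0,V)$ is injective on $\mathfrak L_-$. So $dc$ is injective on $\mathcal A\cap\mathfrak L_-$, once $c$ contains enough coefficients.

The space $\mathcal A\cap\mathfrak L_-$ has dimension $(n-1)\dim\mathfrak g=s+\nu-\delta$. Choose linear forms $G_1,\dots,G_s,H_1,\dots,H_{\nu-\delta}$ in $c-c^0$ whose differentials are independent on it. Impose
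$$G=0,\qquad y_i-y_i^0=\tau H_i(c)\quad(i\le\nu-\delta).$$
These equations have the form (4.2), and they are transversal at $L^0$ for large $\tau$. ∎

**Corollary 4.1.** *Let $\Phi$ be of regular type and satisfy (C), and let the orbits be regular. For all sufficiently large $N$, exactly $\frac12\dim\mathcal P-\delta$ spectral invariants are functionally independent, with $\delta$ given by (4.3). For $sl_2$ they form a complete Liouville system if and only if $s=2n-3$.*

**Proof.** By Lemma 2.2, a generic point of $\mathcal P_U$ gives a generic point of $\Gamma$ when $N$ is large. Apply Theorems 3.3 and 4.1. ∎

**Remark 4.1.** The number $s$ counts the relations among the Laurent coefficients of the $f_a(L)$ on $\Gamma$. It can be found without knowing $F$. Changing the relations $G_i$ is in the spirit of the Stäckel transform [9].

## 5. Reductions and new integrable systems

**1. A reduction.** In the setting (1.2), take $Z=\{\infty\}$ and
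$$\Phi=(a_1\lambda+a_0)\sigma_3+b_0(J)\sigma_++c_0(J)\sigma_- ,$$
with $a_0,a_1$ constant. Then $D(\sigma_+/\lambda)=\frac12c_0'\sigma_3$ and $D(\sigma_-/\lambda)=\frac12b_0'\sigma_3$. The only component of (2.1) that can be nonzero is
$$\Theta(\sigma_+/\lambda,\sigma_-/\lambda)=a_1+\tfrac12(b_0c_0)' .$$
So the single equation $(b_0c_0)'=-2a_1$ governs cases 2, 4, 8 and 9 of [1, Lemma 2.1]. It is printed there for case 8, and it is also necessary in case 9. Formula (3.1) becomes
$$r_{12}=\frac{\Omega}{\mu-\lambda}+\sigma_3\otimes(b_0'\sigma_++c_0'\sigma_-).$$
For $b_0=c_0=\sqrt J$ this agrees, up to a scalar matrix, with the TG $r$-matrix of [7].

The constrained AKNS system has $(n,s)=(2,1)$, and the constrained Toda system has $(n,s)=(3,3)$. Both have $\delta=0$. The constrained Heisenberg chain has $Z=\{0,\infty\}$, $\Phi=-\lambda^{-1}\sum_jS_j$ and $(n,s)=(1,0)$. Its spectral invariants fall one short of a complete system.

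**2. A family for every simple Lie algebra.** Let $M=\sum_jS_j$.

**Theorem 5.1.** *Let $F$ be any function on an open subset of $\mathfrak g$ such that*
$$M=[\Phi,\nabla F(\Phi)]\tag{5.1}$$
*defines a locally invertible map $\Phi\mapsto M$. Then the spectral invariants of $L_0(\lambda)+\Phi(M)$ commute. For regular orbits and large $N$ they form a complete Liouville system.*

**Proof.** Here $Z=\{\infty\}$ and $d=0$. With $Du=\nabla_M(\Phi,u)$, condition (C) reads
$$(M,[Du,Dv])=(\Phi,[Du,v]+[u,Dv]).$$
Take $\Phi$ as the independent variable and put $M_u=(M,u)$. The condition becomes the linear equation
$$M_{[u,v]}=(\Phi,[u,\nabla M_v]+[\nabla M_u,v]).$$
Let $\partial_u$ be the derivative along $[u,\Phi]$. By (5.1), $M_u=\partial_uF$. The right side equals $\partial_v\partial_uF-\partial_u\partial_vF=\partial_{[u,v]}F$, so (C) holds.

We have $n=2$, and $\Phi$ is generically regular. Expand $f_a(L)$ in powers of $1/\lambda$. The constant terms $f_a(\Phi)$ are independent. The next terms $(\nabla f_a(\Phi),M)$ vanish by (5.1). Each later term contains a new moment paired with $\nabla f_a(\Phi)$. Hence $s=l$, and (4.3) gives $\delta=0$. ∎

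For $sl_2$, put $M_i=(M,\sigma_i)$ and take $F$ to be a diagonal quadratic form. Solving (5.1) gives the explicit Lax matrix
$$L=L_0+\sqrt{M_1M_2M_3}\,\sum_{i=1}^3\frac{k_i\sigma_i}{M_i},\qquad k_1+k_2+k_3=0,\quad k_i\neq0 .$$

## 6. Algebro-geometric linearization

We now work in the setting (1.2), with the standard separation variables [14]. Let $\mu_k$ be the zeros of $B$ outside $Z$, and let $\rho_k=A(\mu_k)$. The points $(\mu_k,\rho_k)$ lie on the spectral curve $\rho^2=Q(\lambda)$.

Let $d$ be the differential on phase space at fixed $\lambda$. As a function of $\lambda$, the expression $A\,d\log B$ has residue $2p_j\,dq_j$ at $\lambda_j$. At a simple zero $\mu_k$ it has residue $-\rho_k\,d\mu_k$. Hence, for any $\Phi$,
$$2\,p\cdot dq=\sum_k\rho_k\,d\mu_k-\sum_{z\in Z}\operatorname{Res}_{\lambda=z}A\,d\log B .\tag{6.1}$$

Assume (C) and $\delta=0$, and let $N$ be large. By Lemma 2.2, each of the conditions $B=A=0$ and $B=\partial_\lambda B=0$ has codimension 2 in $(S,\lambda)$. So at a generic point the $\mu_k$ are simple and $\rho_k\ne0$.

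After a constant conjugation, the upper right entry of each $\Xi_z(0)$ is nonzero. Use $\frac12\log B$ and $A$ as the Darboux coordinates on $sl_2$, and let $F(x,c)$ be the function in (4.2). Choose independent spectral invariants $I_1,\dots,I_N$. Locally $Q$ and $c$ are functions of them.

**Theorem 6.1.** *Near a generic point, the functions*
$$\phi_i=\frac12\sum_k\int^{\mu_k}\frac{\partial\rho}{\partial I_i}\,d\lambda-\frac{\partial}{\partial I_i}F(x,c(I))$$
*are canonically conjugate to the $I_i$. The flow of any Hamiltonian $H(I)$ is $\phi_i(t)=\phi_i(0)+t\,\partial H/\partial I_i$.*

**Proof.** By the definition of $x$ and $y$, the sum of residues in (6.1) equals $2\,y\cdot dx$. Exchanging pairs changes this only by an exact form. Substitute $y=F_x(x,c(I))$ and $\rho_k=\rho(\mu_k;I)$, and apply $d$. The result is $dp\wedge dq=\sum_idI_i\wedge d\phi_i$. ∎

## 7. The constrained WKI flow and symplectic maps

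The conjecture in [1, section 9] holds trivially if the time-one map of the flow is admitted. The examples behind it, the constrained and restricted Toda maps, are algebraic. So are the Bäcklund transformations of [15]. We therefore consider *algebraic* maps, meaning holomorphic germs whose components are algebraic functions. This includes every branch of a finitely many-valued algebraic correspondence.

Let all $\lambda_j\ne0$. The constrained WKI flow [1, section 4] has Hamiltonian $a$ and Lax matrix
$$L=\frac{a}{\lambda^2}\sigma_3+\sum_j\frac{\lambda_jS_j}{\lambda(\lambda-\lambda_j)},\qquad(a+\Lambda p\cdot q)^2=1+(\Lambda p\cdot p)(\Lambda q\cdot q).\tag{7.1}$$
We take this double cover of $\mathbb C^{2N}$ as the phase space. It has the following *point symmetries*:

- the sign changes $(q_j,p_j)\mapsto\pm(q_j,p_j)$;
- the scalings $(q,p)\mapsto(\chi q,\chi^{-1}p)$ with $\chi=\chi(J)$;
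- the reflection $(q,p,a)\mapsto(p,-q,-a)$.

Each conjugates $L$ by a matrix independent of $\lambda$.

**Theorem 7.1.** *For $N\ge3$, every algebraic symplectic map $T$ preserving the spectrum of (7.1) is a composition of point symmetries.*

**Proof.** *Step 1: invariant differentials.* From (7.1), $Q=P/(\lambda^4K)$ with $P=\lambda^N+\sum_{i<N}P_i\lambda^i$. Near $0$,
$$A=a\lambda^{-2}-J\lambda^{-1}+O(1),\qquad Q=a^2\lambda^{-4}-2aJ\lambda^{-3}+O(\lambda^{-2}).$$
After composing with the reflection if necessary, $T$ preserves $I=(a,J,P_2,\dots,P_{N-1})$. Where $a\neq0$, these are local coordinates on the space of polynomials $P$. Also
$$B=-\frac{\Lambda q\cdot q}{\lambda K}\prod_{k=1}^{N-1}(\lambda-\mu_k).$$
Generically the $\mu_k$ are distinct and the $\rho_k$ are nonzero, as one sees by taking $p=0$. Formula (6.1) becomes
$$2\,p\cdot dq=\sum_k\rho_k\,d\mu_k+a\,d\sum_k\mu_k^{-1}+J\,d\log(q\cdot q).$$
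Its differential has the form $\sum_idI_i\wedge\vartheta_i$, where the $\vartheta_i$ are combinations of the $d\mu_k$ and $d\log(q\cdot q)$. By nondegeneracy, the $I_i$ are independent, and $(\mu_k,\,q\cdot q)$ are local coordinates on their level sets. By Cartan's lemma, $T$ preserves the restrictions of the $\vartheta_i$ to these level sets.

Put $w=\lambda^2K\rho$. For generic $I$ the curve $\mathcal C:w^2=PK$ has genus $g=N-1$. Let $\mathcal D$ be the divisor of degree $g$ formed by the points $(\mu_k,\rho_k)$. The forms $\vartheta_i$ belonging to $P_2,\dots,P_{N-1}$ and to $a$ are the sums over $\mathcal D$ of
$$\omega_i=\frac{\lambda^i\,d\lambda}{2w}\quad(0\le i\le N-3)\qquad\text{and}\qquad\eta=\Big(\frac{\partial\rho}{\partial a}-\frac1{\lambda^2}\Big)d\lambda .$$
The $g-1$ forms $\omega_i$ are holomorphic. At the two points $0_\pm$ over $0$ we have $\rho=\pm(a\lambda^{-2}-J\lambda^{-1}+O(1))$. So the only pole of $\eta$ is a double pole at $0_-$.

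*Step 2: periods.* We claim that, outside countably many proper analytic sets of values of $I$, no nonzero cycle in $H_1(\mathcal C,\mathbb Z)$ annihilates all the $\omega_i$.

Otherwise one cycle $\gamma\ne0$ does so for an open set of polynomials $P$. We have
$$\omega_i=\frac{\lambda^iP\,d\lambda}{2Pw},\qquad\frac{\partial\omega_i}{\partial P_j}=-\frac{\lambda^{i+j}\,d\lambda}{4Pw}.$$
Hence $\gamma$ annihilates all differentials $u(\lambda)\,d\lambda/(Pw)$ with $\deg u\le2N-3$. They are of the second kind, and they form a space of dimension $2g$.

Suppose one of them is exact. Its primitive can be taken odd in $w$. The primitive has at most simple poles at the zeros of $P$, and no other poles. It is therefore a constant multiple of $K/w$. But
$$d(K/w)=\frac{K'P-KP'}{2Pw}\,d\lambda,$$
and for generic $P$ the numerator has degree $2N-2$. So $u=0$.

These differentials thus span $H^1(\mathcal C,\mathbb C)$. This forces $\gamma=0$, and the claim follows.

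*Step 3: $T$ acts by a translation.* Fix a generic value of $I$ as in Step 2. On its level set consider
$$\varepsilon=[\mathcal D\circ T-\mathcal D]\in\operatorname{Jac}\mathcal C.$$
Since $T$ is algebraic, its graph over this level set is an open piece of an irreducible algebraic variety. On that variety $\varepsilon$ is a rational map.

By Step 1, the $g-1$ invariant forms $\omega_i$ vanish on the closure of the image of $\varepsilon$. If this closure is not a point, it is a complete curve with constant tangent direction. Such a curve is a translate of an elliptic subgroup. A nonzero cycle on it annihilates all the $\omega_i$, contrary to Step 2. Thus $\varepsilon$ is constant.

*Step 4: the translation is zero.* The Abel map $\operatorname{Sym}^g\mathcal C\to\operatorname{Pic}^g\mathcal C$ is an isomorphism away from a subset of codimension at least 2 in the target [17]. So the sum of $\eta$ over $\mathcal D$ defines a rational one-form on $\operatorname{Pic}^g\mathcal C$. Its polar locus consists of the classes of effective divisors containing $0_-$. This is a translate of the theta divisor.

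By Steps 1 and 3, translation by $\varepsilon$ preserves the form on an open set, and hence everywhere. No nonzero translation preserves a theta divisor [17]. Therefore $\varepsilon=0$. Generic divisors are nonspecial, so $\mathcal D\circ T=\mathcal D$. By continuity this holds for all $I$.

*Step 5: conclusion.* Since $T$ fixes the zeros of $B$, it multiplies $B$ by a function $\chi^2$. Thus $q_j\circ T=\pm\chi q_j$.

The polynomial $\lambda^2KA$ has degree at most $N$. It is determined by $a$, $J$ and its $N-1$ values at the $\mu_k$. So $T$ fixes $A$, and $p_j\circ T=\pm\chi^{-1}p_j$ with the same signs.

Finally, $T^*(p\cdot dq)-p\cdot dq=J\,d\log\chi$ must be closed. Hence $\chi=\chi(J)$. ∎

**Remark 7.1.** The obstruction is that only $g-1$ of the $g$ holomorphic differentials occur in the linearization. Incomplete Abel maps of this kind are familiar from other systems [16].

## 8. Conclusions and problems

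For the class (1.1), Condition (C) decides involutivity once $N\ge N_0$. The first derivatives of $\Phi$ give the $r$-matrix, and the second derivatives give the correction in its Yang–Baxter equation. For regular type, and so for all of $sl_2$, the solutions are given locally by (4.2). Their completeness is decided by (4.3).

Three problems remain open here.

- Theorem 4.1 does not cover nonregular leading terms in higher rank, although the theorems of section 3 do.
- For $N<N_0$ there may be involutive systems that violate (C).
- The constrained Toda Lax matrix carries a nontrivial algebraic map, while the WKI matrix does not. It would be useful to characterize the functions $G_i$ and $F$ for which such a map exists.
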